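\documentclass[oneside,a4paper,12pt,notitlepage]{article}
\usepackage[left=0.9in, right=0.9in, top=1.3in, bottom=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}

\title{On the Weyl law for the infinity Laplacian in the plane}
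\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-0.8cm}
\begin{abstract}
We determine the Weyl constant of the $\infty$-Laplacian in dimension two. With Dirichlet, Robin or Neumann boundary conditions, the $k$-th variational eigenvalue of a Lipschitz set $\Omega$ is asymptotic to $\sqrt{\pi k/\abs{\Omega}}$, which is strictly below the value given by the densest packing of discs. As consequences, we find the limit as $p\to\infty$ of the Weyl constants of the planar $p$-Laplacian, and we prove Pleijel's nodal domain theorem for all large $p$.
\end{abstract}

\section{Introduction}
Let $\Omega\subset\R^2$ be a bounded open set with Lipschitz boundary, not necessarily connected, and let $\beta\in[0,+\infty]$. We are interested in the high eigenvalues, for large $p$, of
\begin{equation}\label{problem}
\begin{cases}
-\Delta_p u=\lambda\abs{u}^{p-2}u & \text{in }\Omega,\\
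\abs{\nabla u}^{p-2}\dfrac{\partial u}{\partial\nu}+\beta^p\abs{u}^{p-2}u=0 & \text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\beta=+\infty$ stands for the Dirichlet condition. For $2<p<\infty$ we set
$$
\mathcal R_p(u)=\frac{\big(\norm{\nabla u}_{L^p(\Omega)}^p+\beta^p\norm{u}_{L^p(\partial\Omega)}^p\big)^{1/p}}{\norm{u}_{L^p(\Omega)}},\qquad
\mathcal R_\infty(u)=\frac{\max\{\norm{\nabla u}_{L^\infty(\Omega)},\beta\norm{u}_{L^\infty(\partial\Omega)}\}}{\norm{u}_{L^\infty(\Omega)}}.
$$
If $\beta=+\infty$, we drop the boundary term and require $u=0$ on $\partial\Omega$. For $2<p\le\infty$, let
\begin{equation}\label{minmax}
\Lambda_{k,p}(\Omega)=\inf_{\gamma(A)\ge k}\ \sup_{u\in A}\mathcal R_p(u).
\end{equation}
Here $\gamma$ is the Krasnoselskii genus and $A$ is a compact symmetric subset of $W^{1,p}(\Omega)\setminus\{0\}$; for $p=\infty$ we use the uniform topology. We write $\Lambda^*_{k,p}(\Omega)$ for the same infimum, restricted to the images of odd continuous maps defined on $\Sp^{k-1}$. The $p$-th powers of these numbers are the genus eigenvalues and the cogenus eigenvalues of \eqref{problem}, and the eigenvalues defined by the cohomological index lie between them (see \cite{Bob}). The numbers $\Lambda_{k,\infty}$ are the variational eigenvalues of the $\infty$-Laplacian.

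A Weyl law for finite $p$ was conjectured by Friedlander \cite{Fri}. It was proved by Mazurowski \cite{Maz} for the cohomological index and by Bobkov \cite{Bob} for the cogenus: in the Dirichlet case,
\begin{equation}\label{weylp}
\Lambda^*_{k,p}(\Omega)^p\sim C_{\mathcal W}(p)\left(\frac{k}{\abs{\Omega}}\right)^{p/2}\qquad\text{as }k\to\infty.
\end{equation}
These proofs do not identify the constant. Its value is an open problem for $p\neq2$ (see \cite[Section 1.3]{Bob}) and, to our knowledge, it has been unknown for $p=\infty$ as well.

In the limit case there is a natural candidate. Let
$$
r_k(\Omega)=\sup\{r:\ \Omega\text{ contains $k$ disjoint discs of radius }r\}.
$$
Placing a cone on each disc gives $\Lambda^*_{k,\infty}\le 1/r_k$. In the Dirichlet case equality holds for $k=1,2$, see \cite{JLM,JL}. By Thue's theorem on the density of disc packings,
\begin{equation}\label{thue}
\frac1{r_k(\Omega)}\sim\sqrt{\frac{\sqrt{12}\,k}{\abs{\Omega}}}\qquad\text{as }k\to\infty .
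\end{equation}
Our main result is that the right constant is $\pi$, and not $\sqrt{12}$. The spectrum behaves as if $\Omega$ could be tiled by $k$ equal discs.

\begin{theorem}\label{main}
For every $\eps>0$ there exist $p_0=p_0(\eps)$ and $k_0=k_0(\eps,\Omega)$ such that
$$
(1-\eps)\sqrt{\frac{\pi k}{\abs{\Omega}}}\le\Lambda_{k,p}(\Omega)\le\Lambda^*_{k,p}(\Omega)\le(1+\eps)\sqrt{\frac{\pi k}{\abs{\Omega}}}
$$
for all $p\in[p_0,+\infty]$, $k\ge k_0$ and $\beta\in[0,+\infty]$. In particular,
$$
\lim_{k\to\infty}\frac{\Lambda_{k,\infty}(\Omega)}{\sqrt k}=\sqrt{\frac{\pi}{\abs{\Omega}}}.
$$
\end{theorem}

Since the estimate is uniform in $p$, the same law holds for any limit points of $\Lambda_{k,p}$ as $p\to\infty$. Combining the theorem with \eqref{weylp} and \eqref{thue}, we obtain at once the following.

\begin{corollary}\label{constants}
We have
$$
\lim_{p\to\infty}C_{\mathcal W}(p)^{1/p}=\sqrt\pi,\qquad
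\lim_{k\to\infty}r_k(\Omega)\,\Lambda_{k,\infty}(\Omega)=\left(\frac{\pi}{\sqrt{12}}\right)^{1/2}=0.9523\ldots
$$
Hence, on every $\Omega$, the inequality $\Lambda_{k,\infty}\le1/r_k$ is strict for all but finitely many $k$.
\end{corollary}

Finally, the gap between the two constants gives a nonlinear version of Pleijel's theorem. We denote by $\mathcal N(u)$ the number of connected components of $\{u\ne0\}$.

\begin{theorem}\label{pleijel}
Let $\beta=+\infty$. For every $\eps>0$ there exists $p_1=p_1(\eps)$ with the following property. If $p_1\le p<\infty$ and $u_k$ is an eigenfunction of \eqref{problem} whose eigenvalue is at most $\Lambda^*_{k,p}(\Omega)^p$, then
$$
\limsup_{k\to\infty}\frac{\mathcal N(u_k)}{k}\le\frac{\pi}{\sqrt{12}}+\eps=0.9068\ldots+\eps.
$$
\end{theorem}

This applies to the $k$-th eigenfunctions of all three variational sequences. Our methods are two-dimensional, they do not give $C_{\mathcal W}(p)$ for any fixed finite $p$, and the thresholds $p_0$ and $p_1$ are not explicit.

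\vspace{5mm}

Let us compare these results with earlier work. The limit $p\to\infty$ of the first two Dirichlet eigenvalues was found by Juutinen, Lindqvist and Manfredi \cite{JLM,JL}. It follows from \cite{ABP} that $\Lambda_{3,\infty}<1/r_3$ in a disc, but this has no bearing on large $k$. Mitsuishi \cite{Mit} showed that the packing radii are the limits of certain optimal partition energies, and stated a conjecture relating their asymptotics to the Weyl law of the $p$-Laplacian. Corollary \ref{constants} shows that, in dimension two, the limit of the Weyl constants is not the packing constant. Links between min-max spectra and families of packings are also discussed by Gromov \cite{Gro}.

Concerning nodal domains, Bobkov \cite{Bob} proved that the upper limit in Theorem \ref{pleijel} is less than $1$ when $p$ is close to $2$ or to $1$. For large $p$ his bound in the plane is $\sqrt{12}/\pi=1.1026\ldots$, which does not yet give Courant's inequality $\mathcal N(u_k)\le k$.

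Our starting point is the paper of Amato, Masiello, Nitsch and Trombetti \cite{AMNT} on the second Robin eigenvalue. They characterize $\Lambda_{2,\infty}$ by means of the cones
$$
C_{i,t}(x)=\frac{(t-\abs{x-x_i})_+}{t}.
$$
In one direction, two cones with disjoint supports generate an admissible family. In the other, a positive and a negative peak of a test function produce two such cones. We apply this exchange between Lipschitz functions and separated cones to all $k$. The difference is that there are now many peaks, and only those \emph{of opposite sign} have to be far apart. Such signed configurations form the box complex of a graph, an object going back to Lov\'asz (see \cite{Mat}), and they are more flexible than packings.

We compute their asymptotic genus by comparing them, in both directions, with families of curves. This brings in the volume spectrum \cite{Guth,LMN}, whose Weyl constant on surfaces was shown to be $\sqrt\pi$ by Chodosh and Mantoulidis \cite{CM}. For the upper bound, we start from the zero sets of polynomials and pull them tight by a convex minimization over flat tori, reminiscent of the standard realization of a periodic graph \cite{KS}. The Airy potential of the resulting stress produces a cone that avoids the curve, much as in Bang's solution of the plank problem \cite{Bang}. For the lower bound, we turn each signed configuration into a phase field with small sine-Gordon energy, and we adapt the counting argument of \cite{CM} to the genus.

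Section \ref{prelim} fixes the notation and states the results of \cite{CM} that we use. Sections \ref{upper} and \ref{lower} contain the upper and the lower bound on a model domain. Theorems \ref{main} and \ref{pleijel} are proved in Sections \ref{weyl} and \ref{nodal}, and Section \ref{examples} gives some examples.

\section{Notations and Preliminaries}\label{prelim}
We write $Q=[0,1]^2$ and $\T=\R^2/\Z^2$, and we identify functions and measures on a flat torus with periodic ones on $\R^2$. Matrices carry the Frobenius norm, $\xi^\perp$ is the rotation of $\xi$ by a right angle, and $\eta_\delta$ is a standard mollifier supported in $B_\delta$. For functions of bounded variation we refer to \cite{AFP}.

The genus $\gamma(A)$ is the least $j$ for which there is an odd continuous map $A\to\R^j\setminus\{0\}$. It does not decrease under odd continuous maps, and $\gamma(\Sp^{k-1})=k$. If $A$ is compact and $f:A\to\R^j$ is odd and continuous, then
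\begin{equation}\label{zeros}
\gamma(f^{-1}(0))\ge\gamma(A)-j.
\end{equation}
A \emph{symmetric complex} is a finite simplicial complex with a free simplicial involution.

\subsection{From the square to the sphere}
Let $\Sp^2$ be the unit sphere, with its geodesic distance.

\begin{lemma}\label{embedding}
Let $0<\kappa<\sqrt{4\pi}$. There exists $n$ such that the $n^2$ closed squares $Q_j$ of side $1/n$ which tile $Q$ admit smooth embeddings $\iota_j:Q_j\to\Sp^2$, with pairwise disjoint images, satisfying
$$
\dist(\iota_j(x),\iota_j(x'))\ge\kappa\abs{x-x'}\qquad\forall x,x'\in Q_j.
$$
\end{lemma}
\begin{proof}
By Vitali's theorem, there are finitely many small disjoint closed caps whose base discs have total area greater than $\kappa^2$. For large $n$, the interiors of these discs contain $n^2$ pairwise disjoint closed squares of side $\kappa/n$. We map the $Q_j$ onto them by similarities and then lift to the caps. The lift is the inverse of an orthogonal projection, so it does not decrease distances.
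\end{proof}
We set $\iota(x)=\iota_j(x)$, where $j$ is the first index such that $x\in Q_j$.

\subsection{The sine-Gordon energy}
For a smooth metric $g$ on $\Sp^2$ and $t>0$, let
$$
\E_{t,g}(\psi)=\frac14\int_{\Sp^2}\left(t\abs{\nabla\psi}_g^2+\frac{\cos^2\psi}{t}\right)dA_g,\qquad\psi\in H^1(\Sp^2).
$$
Up to a rescaling, this is the energy used in \cite{CM}. It is normalized so that the one-dimensional transition from $-\pi/2$ to $\pi/2$ has energy $1$. We need three known facts.

\begin{theorem}\label{known}
\leavevmode
\begin{enumerate}
\item[(a)] Let $Y$ be a symmetric complex, and let $c$ be the infimum of $\max_Y\E_{t,g}\circ h$ over the odd continuous maps $h:Y\to H^1(\Sp^2)\setminus\{0\}$. If $0<c<\E_{t,g}(0)$, then $\E_{t,g}$ has a critical point $\psi$ with $\abs{\psi}<\pi/2$, with energy $c$ and with Morse index at most $\dim Y$.
\item[(b)] Let $t_i\to0$, and let $\psi_i$ be critical points of $\E_{t_i,g}$ with $\abs{\psi_i}<\pi/2$, whose energies and Morse indices are bounded. Then every limit point of $\E_{t_i,g}(\psi_i)$ is a finite sum of lengths of closed geodesics of $g$, repetitions being allowed.
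\item[(c)] For every $T>0$ there are smooth metrics $g$, arbitrarily close to the round one, for which every closed geodesic of length less than $T$ is an iterate of one of three closed geodesics of lengths $2\pi$, $2\pi+\mu$, $2\pi+2\mu$, for some $\mu>0$.
\end{enumerate}
\end{theorem}

Part (a) is the min-max theorem with index bound, see \cite[Theorem 3.3]{GG} and \cite[Section 2.3]{CM}. Part (b) is the sine-Gordon limit theorem of \cite[Section 3]{CM}, together with the convergence of energy to length from \cite{HT}. Part (c) is in \cite[Section 6]{CM} and rests on Morse's analysis of ellipsoids.

\section{The upper bound}\label{upper}
The purpose of this section is to prove the following.

\begin{prop}\label{upperprop}
For every $\eps>0$ there exist an integer $k$, an open rectangle $R$, a number $p_0$ and an odd map $\Phi:\Sp^{k-1}\to C_c^\infty(R)\setminus\{0\}$, continuous in the $C^1$ norm, such that
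$$
\norm{\nabla\Phi(y)}_{L^p(R)}\le(1+\eps)\sqrt{\frac{\pi k}{\abs{R}}}\,\norm{\Phi(y)}_{L^p(R)}\qquad\forall y\in\Sp^{k-1},\ \forall p\in[p_0,+\infty].
$$
\end{prop}

We fix $\eps\in(0,1/4)$. It suffices to obtain the estimate with $1+C\eps$ in place of $1+\eps$, for an absolute constant $C$. We begin with the polynomial families of Gromov and Guth.

\begin{lemma}\label{signs}
Let $k=(m+1)^2$ and $\ell=(1+\eps)\sqrt{\pi k}$. If $m$ is large, there is an odd continuous map $y\mapsto s_y$ from $\Sp^{k-1}$ to $L^1(\T)$ such that $\abs{s_y}=1$ a.e.\ and $\abs{Ds_y}(\T)\le2\ell$.
\end{lemma}
\begin{proof}
The restrictions to $\Sp^2$ of the polynomials of degree at most $m$ form a space of dimension $k$. We identify $\Sp^{k-1}$ with its unit sphere. Almost every great circle meets $\{y=0\}$ in at most $2m$ points, so $\mathcal H^1(\{y=0\})\le2\pi m$ by Crofton's formula.

Take $\kappa\in(\sqrt{4\pi}/(1+\eps),\sqrt{4\pi})$ in Lemma \ref{embedding} and put $s_y=\sgn(y\circ\iota)$. Continuity in $y$ follows from dominated convergence. On $\T$, the function $s_y$ is locally constant and equal to $\pm1$ outside a closed set, formed by the sides of the $Q_j$ and the zeros of the $y\circ\iota_j$. This set has length at most $2n+2\pi m/\kappa$, which is less than $\ell$ for large $m$. Since the perimeter of an open set is at most the length of its boundary, the lemma follows.
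\end{proof}

We fix such an $m$ and we set
$$
\alpha=\eps\ell,\qquad L=(1+\sqrt2\,\eps)\,\ell,\qquad M=\frac L\alpha=\sqrt2+\frac1\eps .
$$
Notice that $M$ does not depend on $m$. For $\delta>0$ let $v_y=s_y*\eta_\delta$. The map $y\mapsto v_y$ is odd and continuous in $C^1(\T)$, and
\begin{equation}\label{vy}
\frac12\int_\T\abs{\nabla v_y}\le\ell,\qquad\norm{v_y-s_y}_{L^2(\T)}^2\le4\ell\delta.
\end{equation}
The dependence on $\delta$ is left implicit until Lemma \ref{limit}.

We consider the maps $S:\R^2\to\R^2$ of the form $S(z)=Az+\xi(z)$, where $A$ is a matrix and $\xi\in W^{1,4}(\T;\R^2)$. They are continuous and proper, and $A=\int_\T DS$. On these maps we define
$$
J_y(S)=\frac12\int_\T\abs{DS\,\nabla^\perp v_y}\,dz+\alpha\norm{DS}_{L^4(\T)}.
$$
The first term is an average of the lengths of the images of the level curves of $v_y$. We minimize $J_y$ on the closed convex set
$$
\mathcal M=\left\{S:\ \int_\T\xi=0,\quad A=\begin{pmatrix}a&a'\\0&c\end{pmatrix},\quad a,c>0,\quad ac\ge1\right\}.
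$$

\begin{lemma}\label{minimizer}
The functional $J_y$ has a unique minimizer $S_y$ in $\mathcal M$. It is even in $y$, and continuous in $y$ with values in $W^{1,4}_{\rm loc}$. Its linear part $A_y$ satisfies $\det A_y=1$, and
$$
J_y(S_y)\le L,\qquad\abs{A_y}\le\norm{DS_y}_{L^4(\T)}\le M.
$$
\end{lemma}
\begin{proof}
A minimizer exists because $J_y$ is convex, continuous and coercive. By homogeneity, every minimizer has $\det A=1$. Two minimizers give equality in Minkowski's inequality for $\norm{DS}_{L^4}$, so they are positive multiples of each other, and hence they coincide. Evenness follows from $J_{-y}=J_y$. By \eqref{vy} we have $J_y(\mathrm{id})\le\ell+\sqrt2\alpha=L$, which gives the bounds.

If $y_i\to y$, then $J_{y_i}\to J_y$ uniformly on bounded sets. Thus $S_{y_i}$ is a minimizing sequence for $J_y$, and it converges weakly to $S_y$. Both terms of $J_y$ are weakly lower semicontinuous, so $\norm{DS_{y_i}}_{L^4}\to\norm{DS_y}_{L^4}$. By uniform convexity the convergence is strong.
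\end{proof}

The torus $\T_y=\R^2/A_y\Z^2$ has area $1$. If $a_y$ is the first diagonal entry of $A_y$, a fundamental domain for $\T_y$ is
\begin{equation}\label{fundamental}
[0,a_y]\times[0,1/a_y]\subset[0,M]^2.
\end{equation}
Omitting the index $y$, we put $w=DS\,\nabla^\perp v$ and
$$
\Sigma=\frac12\,\frac{w\otimes w}{\abs{w}}+\alpha\,\frac{\abs{DS}^2\,DS\,DS^{T}}{\norm{DS}_{L^4(\T)}^3},
$$
where the first term is $0$ on $\{w=0\}$. Let $\sigma_y$ be the image of the measure $\Sigma\,dz$ under $S_y$, and let $\mu_y=\tr\sigma_y$. Then $\sigma_y$ is a measure on $\T_y$ with values in the nonnegative symmetric matrices, and $\mu_y(\T_y)=J_y(S_y)$.

\begin{lemma}\label{airy}
There is a locally Lipschitz function $F_y$ on $\T_y$ such that
\begin{equation}\label{F}
\min F_y=0,\qquad D^2F_y\le\frac L2\,I,\qquad\mu_y\le L-\Delta F_y,\qquad\abs{\nabla F_y}^2\le LF_y .
\end{equation}
The map $y\mapsto F_y$ is even, and continuous for locally uniform convergence.
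\end{lemma}
\begin{proof}
Let $J=J_y(S_y)$. The functional $J_y$ is positively homogeneous, and it is unchanged if $S$ is composed on the left with a rotation or a translation. By the $QR$ factorization,
\begin{equation}\label{qr}
J_y(\tilde S)\ge J\sqrt{\det\tilde A}
\end{equation}
for every $\tilde S$ whose linear part $\tilde A$ has positive determinant.

Let $X(x)=Bx+\zeta(x)$, where $B$ is a matrix and $\zeta$ is a smooth vector field on $\T_y$. The map $\tilde S=S+tX\circ S$ has linear part $(I+tB)A$, and $D\tilde S=(I+t\,DX(S))DS$. Both sides of \eqref{qr} are differentiable in $t$ near $0$, and they agree at $t=0$. Hence
$$
\int_{\T_y}DX:d\sigma_y=\frac J2\tr B .
$$
This says that $\sigma_y$ is divergence free and that $\sigma_y(\T_y)=\frac J2I$.

At a nonzero frequency $\omega$, the Fourier coefficient $\hat\sigma(\omega)$ is symmetric and annihilates $\omega$. Therefore
$$
\hat\sigma(\omega)=\hat\mu(\omega)\left(I-\frac{\omega\otimes\omega}{\abs{\omega}^2}\right).
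$$
Let $F$ be a distributional solution of $\Delta F=J-\mu_y$ on $\T_y$. Comparing Fourier coefficients, we find
$$
\frac J2\,I-D^2F=\mu_yI-\sigma_y\ge0 .
$$
So $F$ is semiconcave, hence locally Lipschitz, and we normalize it by $\min F=0$. Since $J\le L$, the first three properties in \eqref{F} hold. At a point of differentiability,
$$
0\le F(x+h)\le F(x)+\nabla F(x)\cdot h+\frac L4\abs{h}^2\qquad\forall h\in\R^2,
$$
and the choice $h=-2\nabla F(x)/L$ gives the fourth.

In particular $\sqrt{F_y}$ has Lipschitz constant at most $\sqrt L/2$, and it vanishes somewhere in $[0,M]^2$. So the $F_y$ form a precompact family. By Lemma \ref{minimizer}, the lattice $A_y\Z^2$, the number $J$ and the measure $\mu_y$ are even and continuous in $y$, the last one in the weak sense. Since these data determine $F_y$, the final assertion follows.
\end{proof}

We now transport the signs to $\T_y$. For a bounded function $f$ on $\T$, define $S_*f$ by
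$$
\int_{\R^2}\zeta\,S_*f\,dx=\int_{\R^2}f\,\zeta(S)\det DS\,dz\qquad\forall\zeta\in C_c(\R^2).
$$
The area formula holds for maps in $W^{1,4}_{\rm loc}(\R^2;\R^2)$, see \cite{MM}. It shows that, for a.e.\ $x$, the set $S^{-1}(x)$ is finite and
\begin{equation}\label{area}
S_*f(x)=\sum_{z\in S^{-1}(x)}f(z)\sgn\det DS(z).
\end{equation}
For $S=S_y$ we also have $\norm{S_*f}_{L^1(\T_y)}\le M^2\norm{f}_{L^2(\T)}$.

\begin{lemma}\label{transport}
The function $G_y=(S_y)_*v_y$ is odd in $y$, and continuous in $y$ with values in $L^1_{\rm loc}(\R^2)$. Moreover,
\begin{equation}\label{G}
\abs{DG_y}\le2\mu_y,\qquad\int_{\T_y}\dist(G_y,2\Z+1)\,dx\le2M^2\sqrt{\ell\delta}.
\end{equation}
\end{lemma}
\begin{proof}
For smooth $f$ and $X\in C_c^\infty(\R^2;\R^2)$, the Piola identity gives
$$
\int S_*f\,\operatorname{div}X\,dx=-\int X(S)\cdot\cof(DS)\nabla f\,dz .
$$
In two dimensions $\abs{\cof(DS)\nabla v}=\abs{w}\le2\tr\Sigma$, which proves the first estimate.

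The same identity shows that $S_*1$ is constant. Its integral over $\T_y$ is $\int_\T\det DS=\det A=1$, so $S_*1=1$. Since $s_y=\pm1$ a.e., formula \eqref{area} shows that $S_*s_y$ is an odd integer a.e. The second estimate now follows from \eqref{vy}.

Oddness is clear. By Lemma \ref{minimizer}, $G_y$ is continuous in $y$ as a distribution. It is also bounded in $BV_{\rm loc}$, and this gives continuity in $L^1_{\rm loc}$.
\end{proof}

Let $H(t)=\max\{-1,\min\{t,1\}\}$, and define
$$
b_y=\big(1-2\sqrt{LF_y}\big)_+,\qquad u^\delta_y=H(G_y)\,b_y .
$$
By \eqref{F}, the function $b_y$ is $L$-Lipschitz and $\max b_y=1$. It plays the role of the cones. The key point is that, in the limit $\delta\to0$, it vanishes wherever the sign changes.

\begin{lemma}\label{limit}
Let $\delta_i\to0$ and $y_i\in\Sp^{k-1}$. A subsequence of $u^{\delta_i}_{y_i}$ converges in $L^1_{\rm loc}(\R^2)$ to an $L$-Lipschitz function $u$ with $\max_{[0,M]^2}\abs{u}=1$.
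\end{lemma}
\begin{proof}
Along a subsequence, $F_{y_i}\to F$ locally uniformly and $G_{y_i}\to G$ in $L^1_{\rm loc}$. By \eqref{F} and \eqref{G}, the function $G$ takes odd integer values, and
$$
D^2F\le\frac L2\,I,\qquad\abs{\nabla F}^2\le LF,\qquad\abs{DG}\le2(L-\Delta F).
$$
The limit of $u^{\delta_i}_{y_i}$ is $u=H(G)\,b$, where $b=(1-2\sqrt{LF})_+$ is $L$-Lipschitz and $\max_{[0,M]^2}b=1$.

We have $H(G)=2\chi_E-1$ with $E=\{G>0\}$, and $\abs{DH(G)}\le\abs{DG}$. So $E$ has locally finite perimeter and, as measures,
\begin{equation}\label{kink}
\mathcal H^1|_{\partial^*E}\le L-\Delta F .
\end{equation}
By semiconcavity, $\nabla F\in BV_{\rm loc}$. Hence $\nabla F$ has one-sided traces $\nabla F^\pm$ on the rectifiable set $\partial^*E$, and the restriction of $\Delta F$ to this set is $(\nabla F^+-\nabla F^-)\cdot\nu\,\mathcal H^1$, see \cite[Theorem 3.77]{AFP}. Since $F$ is continuous, both traces have modulus at most $\sqrt{LF}$. Then \eqref{kink} yields
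$$
1\le\abs{\nabla F^+-\nabla F^-}\le2\sqrt{LF}\qquad\mathcal H^1\text{-a.e.\ on }\partial^*E .
$$
Thus $b=0$ at $\mathcal H^1$-a.e.\ point of $\partial^*E$, and the product rule gives $Du=H(G)\nabla b\,dx$. It follows that $u$ is $L$-Lipschitz and $\abs{u}=b$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upperprop}]
\textbf{Step 1: Lipschitz functions on the tori.} Let $\tilde u_y=u_y^\delta*\eta_{\eps/L}$. If $\delta$ is small enough, then
\begin{equation}\label{tilde}
\norm{\nabla\tilde u_y}_\infty\le(1+\eps)L,\qquad\norm{\tilde u_y}_\infty\ge1-2\eps\qquad\forall y\in\Sp^{k-1}.
\end{equation}
Indeed, by \eqref{fundamental} both norms can be computed on $[0,M]^2$. If \eqref{tilde} failed along a sequence $(\delta_i,y_i)$ with $\delta_i\to0$, Lemma \ref{limit} would give a subsequence converging in $C^1([0,M]^2)$ to $u*\eta_{\eps/L}$. This function is $L$-Lipschitz and its modulus reaches $1-\eps$ in $[0,M]^2$, a contradiction.

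We fix such a $\delta$, and we set
$$
u_y=\frac{\tilde u_y}{\norm{\tilde u_y}_\infty},\qquad r=\frac{1-2\eps}{(1+\eps)L}.
$$
The map $y\mapsto u_y$ is odd and continuous for locally uniform convergence. Each $u_y$ is $(1/r)$-Lipschitz, and $\abs{u_y}$ attains its maximum $1$ in $[0,a_y]\times[0,1/a_y]$.

\textbf{Step 2: a fixed rectangle.} For a compact set $K$, we truncate by the cone over $K$:
$$
C_K(x)=\frac{(r-\dist(x,K))_+}{r},\qquad[u]_K=\max\{-C_K,\min\{u,C_K\}\}.
$$
This operation is odd and preserves the Lipschitz bound $1/r$. If $\abs{u}\le1$, it does not change $u$ on $K$.

Let $h=\eps/M$ and $K_j=[0,a_y]\times[jh,(j+1)h]$. We lay these strips end to end by setting
$$
V_y(x_1,x_2)=\sum_{j\ge0}[u_y]_{K_j}\big(x_1-j(a_y+2r),\,x_2+jh\big).
$$
The terms vanish outside pairwise disjoint open vertical strips. Hence $V_y$ is $(1/r)$-Lipschitz, $\abs{V_y}\le1$, and $y\mapsto V_y$ is odd and continuous for locally uniform convergence.

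The maximum of $\abs{u_y}$ is attained in some $K_j$ with $j\le1/(a_yh)$. For such $j$, by \eqref{fundamental},
$$
(j+1)(a_y+2r)\le\Big(\frac1h+a_y\Big)\Big(1+\frac{2r}{a_y}\Big)\le\Big(\frac1h+M\Big)(1+2rM)=:W .
$$
So $\abs{V_y}$ takes the value $1$ in $K=[0,W]\times[0,h]$, a rectangle that does not depend on $y$. We define
$$
\Phi(y)=[V_y]_K*\eta_{\eps r},\qquad R=(-2r,W+2r)\times(-2r,h+2r).
$$
Then $\Phi$ is odd and continuous in $C^1$, and $\Phi(y)\in C_c^\infty(R)$. Moreover $\abs{\nabla\Phi(y)}\le1/r$, and $\abs{\Phi(y)}\ge1-2\eps$ on some disc of radius $\eps r$. Consequently,
$$
\frac{\norm{\nabla\Phi(y)}_{L^p(R)}}{\norm{\Phi(y)}_{L^p(R)}}\le\frac{1}{(1-2\eps)\,r}\left(\frac{\abs{R}}{\pi\eps^2r^2}\right)^{1/p}.
$$
By construction $1/r\le(1+C\eps)\sqrt{\pi k}$. As $m\to\infty$, the numbers $M$ and $h$ stay fixed while $r\to0$, so that $\abs{R}\to1+Mh=1+\eps$. We conclude by choosing first $m$ and then $p_0$ large.
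\end{proof}

\section{The lower bound}\label{lower}
The counterpart of Proposition \ref{upperprop} is a Poincar\'e inequality under a small number of nonlinear constraints.

\begin{prop}\label{lowerprop}
For every $\eps>0$ there exist $\Lambda>0$, an integer $k\le(1+\eps)\Lambda^2/\pi$, a number $p_0$ and an odd continuous map $\Psi:C(Q)\to\R^k$ such that, for all $p\in[p_0,+\infty]$ and $u\in W^{1,p}(Q)$,
$$
\Psi(u)=0\quad\Longrightarrow\quad\norm{\nabla u}_{L^p(Q)}\ge\Lambda\norm{u}_{L^p(Q)}.
$$
\end{prop}

Given points $a_1,\dots,a_N\in\Sp^2$ and $d>0$, we consider the symmetric complex
$$
Y=\Big\{y\in\R^N:\ \sum_i\abs{y_i}=1,\quad\dist(a_i,a_j)\ge d\ \text{ whenever }y_iy_j<0\Big\}.
$$
A point of $Y$ is a weighted family of cones of radius $d/2$, in which cones of opposite sign do not overlap. We first convert such a family into a phase field. The formula is modelled on Hirota's expression for sine-Gordon solitons, and the estimate on the Li--Yau inequality. Let $g_0$ be the round metric.

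\begin{lemma}\label{phase}
For every $t>0$ there is an odd continuous map $y\mapsto\psi_y$ from $Y$ to $H^1(\Sp^2)$ such that
$$
\E_{t,g_0}(\psi_y)\le\frac{8\pi}{d}\qquad\forall y\in Y.
$$
\end{lemma}
\begin{proof}
Let $q=2/(td)$ and $\rho_i(x)=\dist(x,a_i)$. We define
$$
Z=\sum_i\abs{y_i}e^{-q\rho_i^2/2},\qquad w_i=\frac{\abs{y_i}e^{-q\rho_i^2/2}}{Z},\qquad\theta=\sum_{y_i>0}w_i,\qquad\psi_y=\arcsin(2\theta-1).
$$
Replacing $y$ by $-y$ changes $\theta$ into $1-\theta$, so $\psi_y$ is odd in $y$. Away from the points $-a_i$, let $e_i(x)=\exp_x^{-1}(a_i)=-\nabla(\rho_i^2/2)$ and
$$
V=\sum_iw_i\abs{e_i}^2-\Big\lvert\sum_iw_ie_i\Big\rvert^2=\frac12\sum_{i,j}w_iw_j\abs{e_i-e_j}^2 .
$$
Since $\Delta(\rho_i^2/2)=1+\rho_i\cot\rho_i\le2$, we have
$$
\Delta\log Z=q^2V-q\sum_iw_i\,\Delta(\rho_i^2/2)\ge q^2V-2q .
$$
We integrate outside small discs around the points $-a_i$. The boundary terms vanish in the limit, because $\log Z$ is Lipschitz. Hence
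\begin{equation}\label{variance}
\int_{\Sp^2}V\le\frac{8\pi}{q}=4\pi td .
\end{equation}

If the nonzero $y_i$ all have the same sign, then $\psi_y=\pm\pi/2$ has zero energy. Otherwise $0<\theta<1$, and we denote by $e^+$ and $e^-$ the $w$-weighted means of the $e_i$ over $\{y_i>0\}$ and $\{y_i<0\}$. The map $\exp_x$ is $1$-Lipschitz, so $\abs{e_i-e_j}\ge d$ whenever $y_iy_j<0$. Keeping only these pairs in $V$, and using Jensen's inequality, we get
$$
V\ge\theta(1-\theta)\max\{d^2,\abs{e^+-e^-}^2\}.
$$
On the other hand $\nabla\theta=q\,\theta(1-\theta)(e^+-e^-)$, and therefore
\begin{equation}\label{gradpsi}
\cos^2\psi_y=4\theta(1-\theta),\qquad\nabla\psi_y=q\sqrt{\theta(1-\theta)}\,(e^+-e^-).
\end{equation}
Together with \eqref{variance}, this gives
$$
\E_{t,g_0}(\psi_y)\le\frac14\left(tq^2+\frac{4}{td^2}\right)\int_{\Sp^2}V\le\frac{2}{td^2}\cdot4\pi td=\frac{8\pi}{d}.
$$
Finally, by \eqref{gradpsi}, both $\psi_y(x)$ and $\nabla\psi_y(x)$ are uniformly bounded, and they are continuous in $y$ for a.e.\ $x$, also at the $y$ of one sign. Continuity in $H^1$ follows by dominated convergence.
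\end{proof}

The next lemma follows the counting scheme of \cite{CM}. That paper works with cohomological sweepouts, whose widths do not bound the genus from above, so we give a complete argument.

\begin{lemma}\label{count}
We have $\gamma(Y)\le(1+4/d)^2$.
\end{lemma}
\begin{proof}
Let $m=\lfloor4/d\rfloor$ and $T=2\pi(m+1)$, and fix $8\pi/d<T_0<T_1<T$. We choose a metric $g$ as in Theorem \ref{known}(c), so close to $g_0$ that Lemma \ref{phase} gives $\E_{t,g}(\psi_y)\le T_0$ for all $t$ and $y$. A sum of lengths of closed geodesics of $g$ which is less than $T$ belongs to
$$
\mathcal L=\{2\pi j+\mu i:\ i,j\in\Z,\ 0\le j\le m,\ 0\le i\le2j\}.
$$
This set has at most $(m+1)^2$ elements.

\textbf{Step 1: a second metric.} Take a small disc $D$ and a smooth function $0\le\chi\le1$, equal to $1$ on $D$, whose support does not meet the three geodesics. Let $g'=(1+s\chi)g$ with $s>0$. The Dirichlet integral is conformally invariant, so
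\begin{equation}\label{conformal}
\E_{t,g'}(\psi)=\E_{t,g}(\psi)+\frac{s}{4t}\int\chi\cos^2\psi\,dA_g\le(1+s)\,\E_{t,g}(\psi).
\end{equation}
If $s$ is small, no closed $g'$-geodesic of length at most $T_1$ meets the support of $\chi$. Otherwise, letting $s\to0$, we would find a closed $g$-geodesic of length at most $T_1$ that meets it. So these curves are also $g$-geodesics, with the same length. We fix $s$ with this property, so small that $(1+s)T_0\le T_1$ and that $sT_0$ is less than the distance between any two distinct elements of $\mathcal L$.

\textbf{Step 2: the min-max values.} Let $K=\gamma(Y)$. For $1\le j\le K$ we define
$$
c_j(t)=\inf_{Y',\,h}\ \max_{Y'}\E_{t,g}\circ h,
$$
where $Y'$ is a symmetric complex with $\dim Y'\le N$ and $\gamma(Y')\ge j$, and $h:Y'\to H^1(\Sp^2)\setminus\{0\}$ is odd and continuous. We define $c_j'(t)$ in the same way, with $g'$ in place of $g$. For small $t$ we have $\E_{t,g}(0)>T$. Hence $\psi_y\ne0$, and by \eqref{conformal}
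$$
c_j(t)\le T_0,\qquad c_j(t)\le c_j'(t)\le(1+s)\,c_j(t)\le T_1 .
$$
From now on, $t\to0$ along a sequence for which all these numbers converge, and we call the limits $c_j$ and $c'_j$.

These limits belong to $\mathcal L$. This is clear for a limit equal to $0$. For a positive limit, we apply Theorem \ref{known}(a) to nearly optimal complexes $Y'$. This gives critical points of index at most $N$ whose energies tend to that limit, and Theorem \ref{known}(b) applies. By the choice of $s$, we conclude that $c_j'=c_j$.

\textbf{Step 3: strict monotonicity.} Let $j<K$. For each $t$ we choose an admissible pair $(Y',h)$ with $\gamma(Y')\ge j+1$ and $\E_{t,g'}\circ h\le c_{j+1}+o(1)$. By \eqref{zeros}, the set
$$
Y_0=\Big\{y\in Y':\ \int_D\sin h(y)\,dA_g=0\Big\}
$$
has genus at least $j$. Let $\psi\in h(Y_0)$. For small $t$ we have $\int_D\cos^2\psi\le4tT\le\abs{D}/2$. By the Poincar\'e and Cauchy--Schwarz inequalities,
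$$
\frac{\abs{D}}{2}\le\int_D\abs{\sin\psi}\le C_D\int_D\abs{\cos\psi}\,\abs{\nabla\psi}\le C_D\sqrt{4T}\left(\frac1t\int_D\cos^2\psi\right)^{1/2}.
$$
So $t^{-1}\int_D\cos^2\psi\ge\tau$ for a constant $\tau>0$ independent of $t$. Now \eqref{conformal} gives
$$
\E_{t,g}\circ h\le c_{j+1}-\frac{s\tau}{4}+o(1)\qquad\text{on }Y_0 .
$$
By continuity, the same bound holds on the union of the closed simplices that meet $Y_0$ in a sufficiently fine barycentric subdivision of $Y'$. This union is admissible for $c_j(t)$, and so $c_j\le c_{j+1}-s\tau/4$.

Thus $c_1<\dots<c_K$ are distinct elements of $\mathcal L$, and $K\le(m+1)^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lowerprop}]
Consider the compact set
$$
\mathcal K=\{u\in C(Q):\ \norm{u}_\infty=1,\ u\text{ is $\Lambda$-Lipschitz}\}.
$$
Fix $\delta\in(0,1)$, and apply Lemma \ref{embedding} with $\kappa=(1-\delta)\sqrt{4\pi}$. Choose points $x_1,\dots,x_N\in Q$ such that every point of $Q$ lies within $\delta/(2\Lambda)$ of one of them. We record the peaks of $u\in\mathcal K$ in the vector
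$$
\tilde y_i(u)=\sgn(u(x_i))\,\big(\abs{u(x_i)}-1+\delta\big)_+,\qquad i=1,\dots,N .
$$
This vector is nonzero, and it is odd and continuous in $u$. If $\tilde y_i\tilde y_j<0$, then $\abs{x_i-x_j}\ge2(1-\delta)/\Lambda$.

Put $a_i=\iota(x_i)$ and $d=2\kappa(1-\delta)/\Lambda$. For large $\Lambda$, the images of distinct squares $Q_j$ are at distance greater than $d$. Hence $\tilde y_i\tilde y_j<0$ implies $\dist(a_i,a_j)\ge d$, and after normalization $\tilde y$ is an odd continuous map $\mathcal K\to Y$. By Lemma \ref{count},
$$
k:=\gamma(\mathcal K)\le\left(1+\frac{\Lambda}{(1-\delta)^2\sqrt\pi}\right)^2\le(1+\eps)\frac{\Lambda^2}{\pi},
$$
provided that $\delta$ is small and $\Lambda$ is large.

Take an odd continuous map $\mathcal K\to\R^k\setminus\{0\}$. By Tietze's theorem and antisymmetrization, it extends to a bounded odd continuous map $\Psi_0$ on $C(Q)$. We set $\Psi(u)=\norm{u}_\infty\Psi_0(u/\norm{u}_\infty)$ and $\Psi(0)=0$.

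If no $p_0$ had the required property, there would be exponents $p_i\to\infty$, possibly infinite, and functions $u_i$ with
$$
\norm{u_i}_\infty=1,\qquad\Psi(u_i)=0,\qquad\norm{\nabla u_i}_{L^{p_i}(Q)}<\Lambda\norm{u_i}_{L^{p_i}(Q)}\le\Lambda .
$$
By Morrey's inequality, a subsequence converges uniformly to some $u$, and $\norm{\nabla u}_{L^q(Q)}\le\Lambda$ for every finite $q$. Then $u\in\mathcal K$ and $\Psi(u)=0$, which is impossible.
\end{proof}

\section{The Weyl law}\label{weyl}
We now pass from the model domains to $\Omega$.

\begin{proof}[Proof of Theorem \ref{main}]
Again it is enough to prove the estimates with $C\eps$ in place of $\eps$, for small $\eps$. Let $p_0>2$ be admissible in both Propositions \ref{upperprop} and \ref{lowerprop}, and let $p\in[p_0,+\infty]$. The inequality $\Lambda_{k,p}\le\Lambda^*_{k,p}$ follows from $\gamma(\Sp^{k-1})=k$.

\textbf{Upper bound.} Let $k_1$, $R$ and $\Phi$ be given by Proposition \ref{upperprop}. Put $N=\lceil k/k_1\rceil$ and define $t$ by $Nt^2\abs{R}=(1-\eps)\abs{\Omega}$. For large $k$, the set $\Omega$ contains $N$ disjoint translates of $tR$. Let $\Phi_1,\dots,\Phi_N$ be the corresponding rescaled copies of $\Phi$. The map
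\begin{equation}\label{join}
(y_1,\dots,y_N)\longmapsto\sum_{y_i\ne0}\abs{y_i}\,\Phi_i\left(\frac{y_i}{\abs{y_i}}\right)
\end{equation}
is odd, continuous and nonvanishing on the unit sphere of $(\R^{k_1})^N$, which contains $\Sp^{k-1}$. Its terms have disjoint compact supports in $\Omega$. Hence, for every $\beta$,
$$
\Lambda^*_{k,p}(\Omega)\le\frac{1+\eps}{t}\sqrt{\frac{\pi k_1}{\abs{R}}}=\frac{1+\eps}{\sqrt{1-\eps}}\sqrt{\frac{\pi Nk_1}{\abs{\Omega}}},
$$
and $Nk_1/k\to1$ as $k\to\infty$.

\textbf{Lower bound.} Let $\Lambda$, $k_2$ and $\Psi$ be given by Proposition \ref{lowerprop}. Reflection in Lipschitz charts and a partition of unity give a linear extension operator $P$, continuous for the uniform norm, such that
$$
\norm{\nabla Pu}_{L^p(\R^2)}\le C_\Omega\big(\norm{\nabla u}_{L^p(\Omega)}+\norm{u}_{L^p(\Omega)}\big),
$$
where $C_\Omega$ does not depend on $p\in[2,+\infty]$. We fix an integer $n\ge C_\Omega/\eps$.

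Define $h$ by $k=(1+\eps)k_2\abs{\Omega}/h^2$, and consider a square grid of side $h$. At most $\abs{\Omega}/h^2$ of its squares are contained in $\Omega$, and only $O(1/h)$ other squares meet $\Omega$. We divide each of the latter into $n^2$ equal squares. On every square of the resulting family, we impose that the rescaled restriction of $Pu$ is a zero of $\Psi$. The number of scalar equations is at most
$$
k_2\left(\frac{\abs{\Omega}}{h^2}+O\Big(\frac{n^2}{h}\Big)\right),
$$
which is less than $k$ when $k$ is large. The equations are odd and continuous for the uniform norm. By \eqref{zeros}, every set $A$ admissible in \eqref{minmax} contains a solution $u$.

Applying Proposition \ref{lowerprop} on each square and summing, or taking the maximum if $p=\infty$, we obtain
$$
\norm{u}_{L^p(\Omega)}\le\frac h\Lambda\norm{\nabla u}_{L^p(\Omega)}+\frac{h}{n\Lambda}\norm{\nabla Pu}_{L^p(\R^2)}\le(1+\eps)\frac h\Lambda\norm{\nabla u}_{L^p(\Omega)}+\eps\frac h\Lambda\norm{u}_{L^p(\Omega)}.
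$$
For large $k$ we have $h\le\Lambda$. Since $k_2\le(1+\eps)\Lambda^2/\pi$, it follows that
$$
\mathcal R_p(u)\ge\frac{1-\eps}{1+\eps}\cdot\frac\Lambda h\ge\frac{1-\eps}{(1+\eps)^2}\sqrt{\frac{\pi k}{\abs{\Omega}}}.
$$
None of the conditions imposed on $k$ involves $p$ or $\beta$, and the proof is finished.
\end{proof}

\section{The number of nodal domains}\label{nodal}
Pleijel's argument \cite{Ple} compares the Weyl law with the Faber--Krahn inequality. By Theorem \ref{main}, this comparison gives exactly the constant $1$ as $p\to\infty$. The gain comes instead from the density of disc packings, an idea used for $p=2$ by Bourgain \cite{Bou}.

\begin{proof}[Proof of Theorem \ref{pleijel}]
For $p>2$, let $C_p$ be the least constant such that $\abs{f(0)}\le C_p\norm{\nabla f}_{L^p(B_1)}$ for all $f\in W^{1,p}(B_1)$ that vanish at some point of $\overline{B_1}$. We claim that $\limsup_{p\to\infty}C_p\le1$. If not, Morrey's inequality and a passage to the limit would give a function with Lipschitz constant less than $1$ which equals $1$ at the origin and vanishes somewhere in $\overline{B_1}$. This is absurd.

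Let $\lambda$ be the eigenvalue of $u_k$, let $D$ be a nodal domain with inradius $\rho$, and let $f=u_k\chi_D$. Then $f\in W^{1,p}_0(\Omega)$, and testing the equation with $f$ gives $\int\abs{\nabla f}^p=\lambda\int\abs{f}^p$. We extend $f$ by zero. Every closed disc of radius $\rho$ contains a zero of $f$, so
$$
\abs{f(x)}^p\le C_p^p\,\rho^{p-2}\int_{B_\rho(x)}\abs{\nabla f}^p\qquad\forall x\in\R^2 .
$$
Integrating in $x$, we find $1\le\pi C_p^p\rho^p\lambda$. Hence $\Omega$ contains $\mathcal N(u_k)$ disjoint discs of radius
$$
\rho_k=\big(\pi^{1/p}\,C_p\,\Lambda^*_{k,p}(\Omega)\big)^{-1}.
$$
Since $\rho_k\to0$, Thue's theorem \eqref{thue} gives $\mathcal N(u_k)\le(1+o(1))\abs{\Omega}/(\sqrt{12}\,\rho_k^2)$. By Theorem \ref{main}, for every $\delta>0$ and $p\ge p_0(\delta)$,
$$
\limsup_{k\to\infty}\frac{\mathcal N(u_k)}{k}\le\pi^{2/p}\,C_p^2\,(1+\delta)^2\,\frac{\pi}{\sqrt{12}}.
$$
It remains to take $\delta$ small and $p$ large.
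\end{proof}

\section{Some examples}\label{examples}

\begin{example}
Let $\Omega$ be the union of $k$ discs of radius $r$ with disjoint closures, and let $\beta=+\infty$. Every admissible function satisfies $\norm{u}_\infty\le r\norm{\nabla u}_\infty$, and the $k$ cones span a space on which equality holds. Therefore
$$
\Lambda_{k,\infty}(\Omega)=\frac1r=\sqrt{\frac{\pi k}{\abs{\Omega}}},
$$
so the asymptotic formula is exact at the index $k$.
\end{example}

\begin{example}
Let $\Omega$ be a rectangle and $\beta=+\infty$. Dividing it into $n^2$ similar rectangles and using \eqref{join}, we get $\Lambda^*_{n^2k,\infty}(\Omega)\le n\,\Lambda^*_{k,\infty}(\Omega)$. Letting $n\to\infty$, as in P\'olya's argument for tiling domains, we obtain
$$
\Lambda^*_{k,\infty}(\Omega)\ge\sqrt{\frac{\pi k}{\abs{\Omega}}}\qquad\text{for every }k\ge1 .
$$
We do not know whether this holds for every planar domain.
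\end{example}

\begin{example}
Let $\mathcal S$ be a closed Riemannian surface, and define $\Lambda_{k,p}(\mathcal S)$ by \eqref{minmax}, without boundary term. The triangles of a fine smooth triangulation are $(1+\eps)$-bi-Lipschitz to planar Lipschitz domains with disjoint closures, whose union we call $\Omega$. By restriction and by extension by zero, $\Lambda_{k,p}(\mathcal S)$ lies between the Neumann and the Dirichlet values of $\Omega$, up to factors $1+O(\eps)$. So Theorem \ref{main} holds on $\mathcal S$, with its area in place of $\abs{\Omega}$. On the unit sphere, for instance,
$$
\Lambda_{k,\infty}(\Sp^2)\sim\frac{\sqrt k}{2}.
$$
\end{example}

\end{document}
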